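# Follower sets and non-sofic shift spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The follower set of a word in a shift space records the ways in which this word can be continued. French, Ormes and Pavlov asked how slowly the number $f(n)$ of follower sets of words of length $n$ can grow when the shift space is not sofic. They proved a logarithmic lower bound and conjectured the bound $n+1$ of the Morse–Hedlund theorem. We prove this bound up to an additive constant: a shift space is non-sofic if and only if $f(n)-n$ is bounded below. We also obtain the bound $\lceil n/2\rceil+1$ at every length for non-wandering non-sofic shift spaces, and the bound $n+1$ for aperiodic ones. Mixing examples on two letters show that the constant cannot be removed and that the factor $1/2$ is optimal.

## 1 Introduction

The follower set of a word $w$ in a shift space is the set of words that may come right after $w$. Two words have the same follower set when they impose the same constraints on the future, so the number of follower sets measures the memory needed to read the shift space from left to right. This number is finite exactly for the sofic shifts introduced by Weiss (1973).

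Let $f(n)$ be the number of follower sets of words of length exactly $n$. It is to soficity what factor complexity is to periodicity. For factor complexity, the theorem of Morse and Hedlund (1938) gives a gap: it is either bounded or at least $n+1$ for every $n$. Ormes and Pavlov (2016) proved the same gap for extender sets, which are the two-sided version of follower sets. French, Ormes and Pavlov (2016) then asked which growth rates of $f$ force a shift space to be sofic. Their Conjecture 1.1 states that $f(n)\ge n+1$ for all $n$ in every non-sofic shift space.

They proved that $f(n)>\log_2(n+1)$, which is to our knowledge the best published general bound. They also verified the conjecture for $n\le3$, for a family of coded shifts, and when some non-empty word has the same follower set as the empty word. The last case includes the $\beta$-shifts, see French (2017). One difficulty is that the follower set of a short word need not be that of any longer word. Counting over all lengths up to $n$ does give $n+1$ follower sets, but $f$ itself can oscillate, as shown by French (2016). Extender sets do not help directly, since they can be exponentially more numerous than follower sets (French, Ormes and Pavlov, 2016).

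We show that the growth is always at least linear, with the conjectured slope.

**Theorem (Main result – Theorem 17).** *Let $\mathbb X$ be a non-sofic shift space.*

- *There is a constant $C$ such that $f(n)\ge n-C$ for all $n$.*
- *If $\mathbb X$ is non-wandering, in particular if it is irreducible, then $f(n)\ge\lceil n/2\rceil+1$ for all $n$.*
- *If $\mathbb X$ is aperiodic, then $f(n)\ge n+1$ for all $n$.*

This statement calls for three comments. First, the constant $C$ has to depend on $\mathbb X$. For every $C$, we give a mixing non-sofic shift space with $f(n)\le n-C$ for all large $n$ (Theorem 21). The conjecture therefore fails as stated, even for mixing shift spaces and large lengths, but it holds up to an additive constant. This determines exactly which growth rates force soficity (Corollary 22).

Second, the last two bounds have no unspecified constant, so they can be applied at a single length. The same examples show that the second one cannot be increased by more than $7$ at any length $n\ge14$. The third one is attained by Sturmian shifts.

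Third, all three bounds come from one construction. We extend every word to the left in the lexicographically least way, and apply the argument of Morse and Hedlund to the resulting left-infinite words. Extremal choices of this kind have been used elsewhere. The least left-infinite word entering a state is a tool for indexing finite automata, see Kim, Olivares and Prezza (2023). An exchange argument on extremal completions of a pattern appears in Béaur, Gheeraert and Hellouin de Menibus (2026).

Section 2 fixes the notation. In Section 3, we introduce least pasts and a way of counting follower sets through their intersections with a fixed set of words. Section 4 proves the main result, treating in turn the aperiodic, non-wandering and general cases. The examples are in Section 5.

## 2 Preliminaries

### 2.1 Words, languages and shift spaces

Throughout, $\mathcal A$ is a finite, totally ordered alphabet and $\mathcal A^*$ is the set of finite words over $\mathcal A$. We write $|w|$ for the length of $w$ and $\varepsilon$ for the empty word.

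The *quotient* of a language $K\subseteq\mathcal A^*$ by a word $u$ is $u^{-1}K=\{v\mid uv\in K\}$. A language is *regular* if it is recognised by a finite automaton. By the Myhill–Nerode theorem, this holds if and only if it has finitely many quotients. Finite unions and quotients of regular languages are regular, and so is the set of factors of the words of a regular language.

A *shift space* is a non-empty, closed and shift-invariant set $\mathbb X\subseteq\mathcal A^{\mathbb Z}$. Its *language* $\mathcal L$ is the set of finite words occurring in its elements. This language is closed under taking factors, and each of its words can be extended by a letter on either side. Conversely, every non-empty language with these two properties is the language of a shift space. A shift space is *sofic* if and only if its language is regular. See Lind and Marcus (1995, Proposition 1.3.4 and Theorem 3.2.10) for these facts.

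We say that $\mathbb X$ is:

- *aperiodic* if it contains no periodic word;
- *non-wandering* if, for every $w\in\mathcal L$, there is a word $t$ such that $wtw\in\mathcal L$;
- *irreducible* if, for all $u,v\in\mathcal L$, there is a word $t$ such that $utv\in\mathcal L$;
- *mixing* if, for all $u,v\in\mathcal L$, there is such a word $t$ of every large enough length.

Mixing shift spaces are irreducible, and irreducible ones are non-wandering.

### 2.2 Follower sets

In Sections 2 to 4, we fix a shift space $\mathbb X$ with language $\mathcal L$.

**Definition 1 (Follower set).** The *follower set* of $w\in\mathcal L$ is $F(w)=w^{-1}\mathcal L$. We set
$$f(n)=\#\{F(w)\mid w\in\mathcal L,\ |w|=n\}.$$

Follower sets are sometimes defined with right-infinite continuations. By compactness, this gives the same function $f$.

For a left-infinite word $x$, let $x\langle m\rangle$ denote its suffix of length $m$. For a non-empty word $c$, let ${}^\omega c$ denote the left-infinite word $\cdots ccc$.

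**Definition 2 (Past).** A *past* is a left-infinite word $x$ whose finite suffixes all belong to $\mathcal L$. Its follower set is
$$F(x)=\bigcap_{m\ge0}F(x\langle m\rangle).$$

The sets in this intersection decrease with $m$. The language $F(x)$ is closed under taking prefixes. If $u\in F(x)$, then $xu$ is a past and $F(xu)=u^{-1}F(x)$.

**Example 3.** In the even shift over $\{a,b\}$, two successive occurrences of $b$ are separated by an even number of $a$'s. There are three follower sets: $F(a)=\mathcal L$, $F(b)$ and $F(ba)$. They are also the follower sets of the pasts ${}^\omega a$, ${}^\omega b$ and $({}^\omega b)a$.

## 3 Follower sets toolbox

### 3.1 Least pasts

We compare two words of the same length, or two left-infinite words, at the rightmost position where they differ. This defines a total order $\preceq$. For left-infinite words, $x\preceq y$ holds if and only if $x\langle m\rangle\preceq y\langle m\rangle$ for all $m$.

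**Definition 4 (Least past).** Let $v\in\mathcal L$. Define letters $a_1,a_2,\dots$ successively, by taking for $a_i$ the least letter such that $a_ia_{i-1}\cdots a_1v\in\mathcal L$. The *least past* of $v$ is $\mu(v)=\cdots a_3a_2a_1$. We write $\mathcal M=\{\mu(v)\mid v\in\mathcal L\}$.

**Example 5.** Consider the even shift. If $a<b$, then $\mathcal M=\{{}^\omega a\}$. If $b<a$, then $\mu(v)=({}^\omega b)a$ when $v$ starts with $a^ib$ for an odd $i$, and $\mu(v)={}^\omega b$ otherwise.

**Lemma 6.** *Let $v\in\mathcal L$.*

1. *For all $m$, the word $\mu(v)\langle m\rangle$ is the least word $u$ of length $m$ such that $uv\in\mathcal L$. In particular, $\mu(v)$ is the least past $x$ such that $v\in F(x)$.*
2. *If $\mu(v)=xa$ with $a\in\mathcal A$, then $x=\mu(av)$. In particular, $\mathcal M$ is closed under deleting the last letter.*

*Proof.* Write $\mu(v)=\cdots a_2a_1$. By construction, $a_m\cdots a_1v\in\mathcal L$. Let $u$ be another word of length $m$ with $uv\in\mathcal L$. It has a suffix $ba_{i-1}\cdots a_1$ with $b\ne a_i$. Since $ba_{i-1}\cdots a_1v\in\mathcal L$, the choice of $a_i$ gives $a_i<b$. This proves the first claim.

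For the second claim, the construction of $\mu(a_1v)$ is the construction of $\mu(v)$ from its second step on. ∎

By the first claim,
$$\mathcal L=\bigcup_{x\in\mathcal M}F(x).\tag{1}$$

Let $q(n)=\#\{x\langle n\rangle\mid x\in\mathcal M\}$. Unlike $f$, this function is always non-decreasing. It bounds $f$ from below.

**Lemma 7.** *For all $n$, we have $q(n)\le f(n)$.*

*Proof.* Let $u=\mu(v)\langle n\rangle$ and $u'=\mu(v')\langle n\rangle$, and assume that $F(u)=F(u')$. As $v\in F(u)$, we have $u'v\in\mathcal L$, so $u\preceq u'$ by Lemma 6. Symmetrically, $u'\preceq u$. Distinct words counted by $q(n)$ therefore have distinct follower sets. ∎

We can now apply the argument of Morse and Hedlund to $\mathcal M$.

**Proposition 8.** *Assume that $f(N)\le N$ for some $N$, and let $k=f(N)$.*

1. *There is an integer $d$ with $0\le d\le k-1$ such that any two elements of $\mathcal M$ with the same suffix of length $d$ are equal.*
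2. *The set $\mathcal M$ has at most $k$ elements.*
3. *Every element of $\mathcal M$ can be written $({}^\omega c)u$, where ${}^\omega c\in\mathcal M$ and $1\le|c|\le k$.*

*Proof.* We have $q(0)=1$ and, by Lemma 7, $q(k)\le q(N)\le k$. Hence $q(d+1)=q(d)$ for some $d\le k-1$. This means that $x\langle d\rangle$ determines $x\langle d+1\rangle$ for $x\in\mathcal M$.

Let $x,y\in\mathcal M$ have the same suffix of length $d$. They then have the same suffix of length $d+1$. Deleting their common last letter gives, by Lemma 6, two elements of $\mathcal M$ which again have the same suffix of length $d$. Iterating, we obtain $x=y$. This proves the first claim, and the second follows since $\#\mathcal M=q(d)\le k$.

Finally, let $x\in\mathcal M$, and let $x^{(i)}\in\mathcal M$ be obtained by deleting its last $i$ letters. There exist $i<j\le k$ with $x^{(i)}=x^{(j)}$. We also have $x^{(i)}=x^{(j)}c$ for a word $c$ of length $j-i$, so $x^{(i)}={}^\omega c$. ∎

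### 3.2 Stability and traces

If $F(x)=F(x\langle d\rangle)$, then $F(x)$ is the follower set of a word of every length $n\ge d$. Such pasts let us carry follower sets from one length to another. We need a relative version of this property, in which only some continuations are considered.

**Definition 9 (Left ideal, stability).** A *left ideal* is a non-empty set $Z\subseteq\mathcal L$ such that $v\in Z$ and $uv\in\mathcal L$ imply $uv\in Z$. A past $x$ is *$d$-stable on $Z$* if $F(x\langle d\rangle)\cap Z\subseteq F(x)$.

**Lemma 10.** *Under the hypothesis of Proposition 8, let $d$ be the integer given there. For every left ideal $Z$, the least element of $\mu(Z)$ is $d$-stable on $Z$.*

*Proof.* The set $\mu(Z)$ is finite and non-empty. Let $x$ be its least element and let $v\in F(x\langle d\rangle)\cap Z$. Lemma 6 gives $\mu(v)\langle d\rangle\preceq x\langle d\rangle$, while $x\preceq\mu(v)$ gives the opposite inequality. Thus $\mu(v)=x$ by Proposition 8, and $v\in F(x)$. ∎

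**Definition 11 (Trace).** Let $x$ be a past and $Z$ a left ideal. The *traces of $x$ on $Z$* are the sets
$$T(u)=\{v\in Z\mid uv\in F(x)\},\qquad u\in\mathcal A^*.$$

The counting in the next lemma extends an argument of French, Ormes and Pavlov (2016, Section 4), which corresponds to $Z=\mathcal L$ and $d=0$.

**Lemma 12.** *Let $x$ be a past and $Z$ a left ideal.*

1. *If $x$ has finitely many traces on $Z$, then $\{u\mid T(u)\ne\emptyset\}$ is regular.*
2. *If $x$ has infinitely many traces on $Z$ and is $d$-stable on $Z$, then $f(n)\ge n-d+1$ for all $n$.*

*Proof.* Let $a$ be a letter. If $v\in Z$ and $uav\in F(x)$, then $av\in\mathcal L$, so $av\in Z$. It follows that
$$T(ua)=\{v\in Z\mid av\in T(u)\}.\tag{2}$$
Thus $T(ua)$ only depends on $T(u)$ and $a$. The traces are the states of a deterministic automaton with initial state $T(\varepsilon)$, and the first claim follows.

For the second claim, let $\mathcal T_j$ be the set of non-empty traces $T(u)$ with $|u|\le j$. We have $T(\varepsilon)\neq\emptyset$, as otherwise all traces would be empty by (2). If $\mathcal T_{j+1}=\mathcal T_j$, then the finite set $\mathcal T_j\cup\{\emptyset\}$ is closed under the transitions (2), so it contains every trace. This is excluded, hence $\#\mathcal T_j\ge j+1$ for all $j$.

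The claim is trivial for $n<d$, so let $n\ge d$. Take $u$ with $|u|\le n-d$ and $T(u)\ne\emptyset$. Then $u\in F(x)$, so $w=x\langle n-|u|\rangle\,u$ is a word of length $n$ in $\mathcal L$. We check that
$$T(u)=F(w)\cap Z.$$
The inclusion from left to right holds by definition of $F(x)$. Conversely, let $v\in F(w)\cap Z$. Then $uv\in Z$ because $Z$ is a left ideal, and $uv\in F(x\langle d\rangle)$ because $n-|u|\ge d$. By stability, $uv\in F(x)$, that is, $v\in T(u)$.

Every element of $\mathcal T_{n-d}$ is therefore the intersection of $Z$ with the follower set of a word of length $n$. We conclude that $f(n)\ge\#\mathcal T_{n-d}\ge n-d+1$. ∎

## 4 Linear lower bounds

All our bounds hold trivially when $f(n)\ge n+1$ for every $n$. Otherwise, Proposition 8 applies. We use it for three increasingly involved arguments.

### 4.1 The aperiodic case

**Proposition 13.** *If $f(N)\le N$ for some $N$, then $\mathbb X$ contains a periodic word of period at most $f(N)$. In particular, if $\mathbb X$ is aperiodic, then $f(n)\ge n+1$ for all $n$.*

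*Proof.* By Proposition 8, there is a past ${}^\omega c$ with $|c|\le f(N)$. All powers of $c$ belong to $\mathcal L$, so $\mathbb X$ contains the bi-infinite repetition of $c$. ∎

A minimal shift space is either finite or aperiodic. The conjecture of French, Ormes and Pavlov thus holds for all minimal shift spaces.

### 4.2 The non-wandering case

Here we remove a regular part of $\mathcal L$ and take the remaining words as our left ideal.

**Proposition 14.** *Let $\mathbb X$ be non-wandering and non-sofic. If $f(N)\le N$, then $f(n)\ge n+2-f(N)$ for all $n$.*

*Proof.* Let $d\le f(N)-1$ be given by Proposition 8, and list the elements of $\mathcal M$ as $x_1\prec\dots\prec x_h$. Let $K_i$ be the set of factors of the words of $F(x_1)\cup\dots\cup F(x_i)$. The language $K_0=\emptyset$ is regular. By (1), we have $K_h=\mathcal L$, which is not regular. Take the least $i$ such that $K_i$ is not regular, and set
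$$x=x_i,\qquad K=K_{i-1},\qquad Z=\mathcal L\setminus K.$$

Since $K$ is closed under taking factors and $K_i\ne K$, the set $F(x)\cap Z$ is non-empty and $Z$ is a left ideal. Every $v\in Z$ satisfies $\mu(v)\succeq x$, because $v\in F(\mu(v))$ and $v\notin K$. Equality holds when $v\in F(x)\cap Z$, by Lemma 6. Thus $x$ is the least element of $\mu(Z)$, and it is $d$-stable on $Z$ by Lemma 10.

By Lemma 12, it remains to show that $x$ has infinitely many traces on $Z$. Assume the opposite. Then $R=\{u\mid T(u)\ne\emptyset\}$ is regular. It is contained in $F(x)$, which is closed under taking prefixes.

Let us show that $F(x)\cap Z\subseteq R$. Take $u\in F(x)\cap Z$ and write $w=x\langle d\rangle$. As $wu\in\mathcal L$ and $\mathbb X$ is non-wandering, there is a word $t$ such that $wutwu\in\mathcal L$. Set $v=twu$. Both $v$ and $uv$ end with $u$, so they belong to $Z$. Moreover $uv\in F(w)$, so $uv\in F(x)$ by stability. Hence $v\in T(u)$ and $u\in R$.

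It follows that $K\cup F(x)=K\cup R$ is regular. Its set of factors is $K_i$, which is then regular as well. This contradicts the choice of $i$. ∎

### 4.3 The general case

Without the non-wandering hypothesis, the traces used above may miss the non-regular part of $\mathcal L$. We choose the left ideal differently, according to the behaviour of a periodic past. The next lemma treats the periodic pasts whose follower set is not that of a finite suffix.

**Lemma 15.** *Assume that $f(N)\le N$ for some $N$. If there is a past ${}^\omega c$ such that $F(c^s)\ne F({}^\omega c)$ for all $s\ge0$, then $f(n)\ge n+2-f(N)$ for all $n$.*

*Proof.* Let $d\le f(N)-1$ be given by Proposition 8. For $s\ge0$, define
$$Z_s=\mathcal L\cap\{uc^sv\mid u\in\mathcal A^*,\ v\in\mathcal A^*\setminus F({}^\omega c)\}.$$
By hypothesis, there is a word $v\in F(c^s)\setminus F({}^\omega c)$, so $Z_s$ is non-empty. It is a left ideal, and $Z_{s+1}\subseteq Z_s$.

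The sets $\mu(Z_s)$ thus form a non-increasing sequence of non-empty subsets of the finite set $\mathcal M$. Choose $r$ such that $\mu(Z_s)=\mu(Z_r)$ for all $s\ge r$. Let $Z=Z_r$ and let $x$ be the least element of $\mu(Z)$. By Lemma 10, $x$ is $d$-stable on $Z$. By Lemma 12, it suffices to show that $x$ has infinitely many traces on $Z$.

Fix $s\ge r$. Since $x\in\mu(Z_s)$, there are words $u$ and $v$ such that $uc^sv\in F(x)$ and $v\notin F({}^\omega c)$. The latter condition means that $c^tv\notin\mathcal L$ for all large $t$. There is therefore a largest integer $t$ such that $uc^tv\in F(x)$, and $t\ge s$.

Let $0\le i<j\le t-r$. The word $c^{t-i}v$ belongs to $\mathcal L$ and $t-i\ge r$, so it belongs to $Z$. Hence $c^{t-i}v\in T(uc^i)$. On the other hand, $uc^{t+j-i}v\notin F(x)$ by maximality of $t$, so $c^{t-i}v\notin T(uc^j)$.

The traces $T(uc^i)$ for $0\le i\le t-r$ are thus pairwise distinct. This gives at least $s-r+1$ traces of $x$ on $Z$. As $x$ and $Z$ do not depend on $s$, there are infinitely many. ∎

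**Proposition 16.** *If $\mathbb X$ is not sofic, then $f(n)-n$ is bounded below.*

*Proof.* We may assume that $f(N)\le N$ for some $N$. By Proposition 8, the union (1) is finite. Since $\mathcal L$ is not regular, $F(x)$ is not regular for some $x\in\mathcal M$. Write $x=yu$, where $y={}^\omega c$ is a past. Then $F(x)=u^{-1}F(y)$, so $F(y)$ is not regular either.

If $F(c^s)\ne F(y)$ for all $s$, we conclude by Lemma 15. Otherwise, $F(c^s)=F(y)$ for some $s$, so $y$ is $s|c|$-stable on the left ideal $\mathcal L$. Its traces on $\mathcal L$ are the quotients of $F(y)$, and there are infinitely many of them. Lemma 12 then gives $f(n)\ge n-s|c|+1$ for all $n$. ∎

### 4.4 Final characterisation

We collect the three cases.

**Theorem 17.** *A shift space $\mathbb X$ is non-sofic if and only if there is a constant $C$ such that $f(n)\ge n-C$ for all $n$. Moreover:*

- *if $\mathbb X$ is non-sofic and non-wandering, then $f(n)\ge\lceil n/2\rceil+1$ for all $n$;*
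- *if $\mathbb X$ is aperiodic, then $f(n)\ge n+1$ for all $n$.*

*Proof.* The function $f$ is bounded when $\mathbb X$ is sofic, so the equivalence follows from Proposition 16.

Let $\mathbb X$ be non-sofic and non-wandering, and fix $n$. If $f(n)\ge n+1$, there is nothing to prove. Otherwise, Proposition 14 with $N=n$ gives $2f(n)\ge n+2$.

The last item is Proposition 13. ∎

**Remark 18.** Reversing all words gives the same theorem for the *predecessor sets* $\{v\mid vw\in\mathcal L\}$. For follower sets, it is essential that words can be extended to the left. Indeed, let $z\in\{a,b\}^{\mathbb N}$ be a word which is not eventually periodic, and let $e$ be a third letter. The language made of $\{a,b\}^*$ and of the prefixes of $ez$ is closed under taking factors and is not regular. However, its words of any given positive length define only two quotients.

## 5 Shift spaces with few follower sets

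We now show that Theorem 17 is close to optimal, even for mixing shift spaces on two letters. In our examples, a finite graph with about $m$ vertices is attached to an infinite path. A word must have about $2m$ letters before it can reveal that this path has been entered.

**Definition 19 (The shift space $\mathbb X_m$).** Let $m\ge1$. The labelled graph $\mathcal G_m$ has vertices $p_0,\dots,p_{m+5}$ and $r_0,r_1,r_2,\dots$. Its edges are:

- $p_i\xrightarrow{a}p_{i+1}$ for $0\le i\le m+4$;
- $p_{m+1}\xrightarrow{b}p_0$, $\ p_{m+2}\xrightarrow{b}r_0$, $\ p_{m+3}\xrightarrow{b}p_0$ and $p_{m+5}\xrightarrow{b}p_1$;
- those of an infinite path $r_0\to r_1\to r_2\to\cdots$ labelled by $(a^{m+3}b)(a^{m+3}b)\cdots$;
- $r_{j(m+4)+m+1}\xrightarrow{b}p_0$ for every perfect square $j$.

This graph is strongly connected, so the labels of its finite paths form the language of a shift space. We call it $\mathbb X_m$.

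In this section, $\mathcal L$, $F$ and $f$ refer to $\mathbb X_m$ unless stated otherwise. For a vertex $s$, let $F(s)$ be the set of labels of the finite paths starting at $s$. Then $F(w)$ is the union of the sets $F(s)$ over the vertices $s$ at which a path labelled $w$ ends. The graph is deterministic: two edges leaving the same vertex have different labels.

Define the *height* of a vertex by $h(p_i)=i$ and $h(r_\ell)=\ell\bmod(m+4)$. We use three properties.

- (H1) Every edge labelled $a$ increases the height by $1$. In particular, $a^{m+6}\notin\mathcal L$.
- (H2) Every edge labelled $b$, except $p_{m+5}\to p_1$, goes from height $m+1$, $m+2$ or $m+3$ to height $0$.
- (H3) For all $\ell$, we have $F(r_\ell)\subseteq F(p_{h(r_\ell)})$.

The first two can be read from the definition. For the third, every edge from $r_\ell$ to a vertex $s$ is matched by an edge with the same label from $p_{h(r_\ell)}$ to $p_{h(s)}$. The inclusion follows by induction on the length of a path.

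**Lemma 20.** *Let $w=a^iba^jb\in\mathcal L$. Then $j\ge m$, and*
$$F(w)=\begin{cases}F(p_1),&\text{if } j\ge m+4;\\ F(r_0),&\text{if } j=m+1\text{ and } i\ge m+4;\\ F(p_0),&\text{otherwise.}\end{cases}$$

*Proof.* Consider any path labelled $w$. By (H2), its first $b$ ends at height $0$ or at $p_1$. By (H1), its second $b$ then starts at height $j$ or $j+1$. In particular, $j\ge m$.

If $j\ge m+4$, the second $b$ can only be the edge $p_{m+5}\to p_1$. This gives the first case. Likewise, if $i\ge m+4$, the first $b$ ends at $p_1$. From there, $a^{m+1}b$ leads to $r_0$, which gives the second case.

In the remaining case, $j\le m+3$, so the second $b$ starts at height at most $m+4$ and ends at height $0$. By (H3), $F(w)\subseteq F(p_0)$. It remains to find one path labelled $w$ which ends at $p_0$.

Assume that $j\in\{m,m+2\}$. Since $i\le m+5$, the word $a^ib$ labels a path ending at $p_1$. From $p_1$, the word $a^jb$ leads to $p_0$.

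Assume now that $j\in\{m+1,m+3\}$. Then $i\le m+3$. This holds by hypothesis if $j=m+1$. If $j=m+3$, it holds because $a^{m+3}b$ cannot be read from $p_1$. Therefore, $a^ib$ labels a path ending with the edge $p_{m+3}\to p_0$. From $p_0$, the word $a^jb$ leads back to $p_0$. ∎

**Theorem 21.** *For every $m\ge1$, the shift space $\mathbb X_m$ is mixing and non-sofic, and*
$$f(n)\le n-m+2\qquad\text{for all } n\ge2m+12.$$
*In particular, for every $n\ge14$, some mixing non-sofic shift space satisfies $f(n)\le\lceil n/2\rceil+8$.*

*Proof.* The graph $\mathcal G_m$ is strongly connected, and $p_1$ lies on cycles of coprime lengths $m+4$ and $m+5$. Any two vertices are thus joined by paths of all large enough lengths, so $\mathbb X_m$ is mixing.

The word $w=a^{m+4}ba^{m+1}b$ can be read from $p_1$, and $F(w)=F(r_0)$ by Lemma 20. Hence $w(a^{m+3}b)^ja^{m+1}b\in\mathcal L$ if and only if $j$ is a perfect square. If $\mathcal L$ were regular, this set of exponents would be eventually periodic. Therefore, $\mathbb X_m$ is not sofic.

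Let $n\ge2m+12$. By (H1), a word of length $n$ in $\mathcal L$ contains at least two $b$'s. Write it $ww'$ with $w=a^iba^jb$, and let $s\in\{p_0,p_1,r_0\}$ be the vertex given by Lemma 20. By determinism, $F(ww')=F(s')$, where $s'$ is the vertex reached from $s$ by reading $w'$.

Assume that $s'=r_\ell$. The only edge entering the infinite path is $p_{m+2}\to r_0$, so we have the following bounds:

- if $s=p_0$, then $|w|\ge m+2$ and $|w'|\ge m+3+\ell$;
- if $s=p_1$, then $|w|\ge m+6$ and $|w'|\ge m+2+\ell$;
- if $s=r_0$, then $|w|\ge2m+7$ and $|w'|\ge\ell$.

In each case, $\ell\le n-2m-5$. Counting also the $m+6$ vertices $p_i$, we obtain
$$f(n)\le(m+6)+(n-2m-4)=n-m+2.$$
For the last claim, take $m=\lfloor n/2\rfloor-6$. ∎

For instance, $\mathbb X_2$ is not sofic although $f(n)\le n$ for all $n\ge16$. Together with Theorem 17, these examples settle the question of which growth rates force soficity.

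**Corollary 22.** *Let $g\colon\mathbb N\to\mathbb R$. The following are equivalent:*

1. *every shift space satisfying $f(n)\le g(n)$ for all large enough $n$ is sofic;*
2. *every mixing shift space on two letters satisfying $f(n)\le g(n)$ for all large enough $n$ is sofic;*
3. $\liminf_n\,(g(n)-n)=-\infty$.

*Proof.* The third statement implies the first by Theorem 17, and the first implies the second. If the third fails, there is an integer $m\ge1$ such that $g(n)\ge n-m+2$ for all $n$. By Theorem 21, the second statement then fails for $\mathbb X_m$. ∎

## 6 Further work

For $n\ge14$, the least value of $f(n)$ among irreducible non-sofic shift spaces lies between $\lceil n/2\rceil+1$ and $\lceil n/2\rceil+8$. We have not determined it exactly. Our examples have positive entropy, and we do not know whether the bound $n+1$ holds for all irreducible non-sofic shift spaces of entropy zero.

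Theorem 17 also singles out the non-sofic shift spaces with the slowest growth, namely those for which $f(n)-n$ is bounded. They include the Sturmian shifts, the non-sofic $\beta$-shifts (French, 2017) and the shift spaces $\mathbb X_m$. Can this class be described structurally? A natural first step is to separate the case where $\mathcal M$ is finite from the case where it is infinite.

## References

P. Béaur, F. Gheeraert and B. Hellouin de Menibus. String attractors and bi-infinite words. *Discrete Mathematics and Theoretical Computer Science*, 28(3), 2026. arXiv:2403.13449.

T. French. Characterizing follower and extender set sequences. *Dynamical Systems*, 31(3):293–310, 2016.

T. French. Follower, predecessor, and extender set sequences of β-shifts. arXiv:1701.01173, 2017.

T. French, N. Ormes and R. Pavlov. Subshifts with slowly growing numbers of follower sets. *Contemporary Mathematics*, 678, 2016. arXiv:1509.01273.

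S.-H. Kim, F. Olivares and N. Prezza. Faster prefix-sorting algorithms for deterministic finite automata. In *Combinatorial Pattern Matching (CPM)*, 2023.

D. Lind and B. Marcus. *An Introduction to Symbolic Dynamics and Coding*. Cambridge University Press, 1995.

M. Morse and G. A. Hedlund. Symbolic dynamics. *American Journal of Mathematics*, 60(4):815–866, 1938.

N. Ormes and R. Pavlov. Extender sets and multidimensional subshifts. *Ergodic Theory and Dynamical Systems*, 36(3), 2016.

B. Weiss. Subshifts of finite type and sofic systems. *Monatshefte für Mathematik*, 77:462–474, 1973.
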